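\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,thm-restate,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\side}{side}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}

\title{On additive quasi-isometries to graphs of treewidth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott, and Seymour [arXiv, 2025] proved that a quasi-isometry to a graph of bounded pathwidth can be made to have only additive error by changing the edge lengths of the target, and they asked what happens for treewidth two. We answer this question: every $(L,A)$-quasi-isometry to a graph $H$ of treewidth at most two becomes a $(1,\Oh(L(L+A)))$-quasi-isometry once the edges of $H$ receive suitable non-negative integer lengths. We deduce that every graph with no $K$-fat $K_4$ minor is $(1,\Oh(K))$-quasi-isometric to a graph with no $K_4$ minor. We also show that two is the exact threshold for such a change of lengths.
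\end{abstract}

\section{Introduction}\label{sec:intro}

Structure theorems in \emph{coarse graph theory} typically assert that a graph is quasi-isometric to a simpler one. The guiding example is the conjecture of Georgakopoulos and Papasoglu~\cite{GP} that a graph excluding $J$ as a \emph{fat minor} is quasi-isometric to a graph excluding $J$ as a minor. It fails in general~\cite{DHIM}, but Albrechtsen, Jacobs, Knappe, and Wollan~\cite{AJKW} proved it for $J=K_4$.

A quasi-isometry may stretch distances by a constant factor, so its error on long distances is unbounded. One would much prefer an \emph{additive} quasi-isometry, which preserves every distance up to a constant. For which targets does the first kind imply the second? This is so for trees, by results of Chepoi, Dragan, Newman, Rabinovich, and Vax\`es~\cite{CDNRV} and of Kerr~\cite{Kerr}. For bounded pathwidth, Nguyen, Scott, and Seymour showed that even the map can be kept.

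\begin{theorem}[{\cite[1.4]{NSS}}]\label{thm:nss}
For all $L,A,k$ there is $C$ such that for every $(L,A)$-quasi-isometry $\varphi$ from a graph $G$ to a graph $H$ of pathwidth at most $k$, there is $w\colon E(H)\to\N$ for which $\varphi$ is a $(1,C)$-quasi-isometry from $G$ to $(H,w)$.
\end{theorem}

They asked whether pathwidth can be replaced by treewidth here. They also conjectured that in any class of connected graphs closed under contraction and subdivision, a quasi-isometry to a member can be traded for an additive one to another member~\cite[1.2]{NSS}. They noted that this holds for outerplanar graphs, and singled out treewidth two as open. Our main result settles both questions for treewidth two.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $\varphi$ be an $(L,A)$-quasi-isometry from a connected graph $G$ to a graph $H$ of treewidth at most two. Then there is $w\colon E(H)\to\N$ for which $\varphi$ is a $(1,\Oh(L(L+A)))$-quasi-isometry from $G$ to $(H,w)$. Furthermore, $G$ is $(1,\Oh(L(L+A)))$-quasi-isometric to an unweighted graph of treewidth at most two, obtained from $H$ by subdividing and contracting edges.
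\end{restatable}

One may likewise ask for which $J$ the fat minor conjecture holds with additive error; see~\cite{CV}. Recent work in this direction concerns cacti~\cite{PS}, the graphs $K_{2,t}$~\cite{CV}, and disjoint unions of triangles~\cite{ABBD}. Chakraborty~\cite{Cha} found additive quasi-isometries to treewidth two for graphs with no induced $K_{2,3}$ minor. We resolve the case $J=K_4$.

\begin{restatable}{theorem}{thmFat}\label{thm:fat}
For every positive integer $K$, every connected graph with no $K$-fat $K_4$ minor is $(1,\Oh(K))$-quasi-isometric to a graph with no $K_4$ minor.
\end{restatable}

The proof builds on the \emph{snapping} argument that Hatzel and Pilipczuk~\cite{HP}, following Dumas, Foucaud, Perez, and Todinca~\cite{DFPT}, used for graphs lying close to $k$ shortest paths. In such a graph, any path can be rerouted so that it uses each of the $k$ paths at most once. A local error is therefore paid $\Oh(k)$ times, however long the path is. A graph of treewidth two has no such cover. However, we split it into a tree of \emph{phases} so that for any two vertices of a phase, the vertices at which a path between them has a real choice lie on four shortest paths. We call these paths \emph{rails}. We give the rails the right lengths, and snapping takes care of all other distances in the phase. A phase ends when its rails are no longer clearly separated. From then on, the distances from all earlier vertices behave alike, so it suffices to control the distances from one root, as in the case of trees~\cite{CDNRV}. The delicate point is that these corrections must not create shortcuts for parts whose lengths are already fixed. The rule for ending a phase was suggested by arguments on products of min-plus matrices; see Simon~\cite{Simon}.

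Davies, Hatzel, and Hickingbotham~\cite{DHH} showed that Theorem~\ref{thm:nss} fails for arbitrary $H$, by splitting the vertices of a graph of large girth and chromatic number. Splitting the vertices of a different graph, we show that the first assertion of Theorem~\ref{thm:main} is sharp.

\begin{restatable}{theorem}{thmThree}\label{thm:three}
For every positive integer $C$ there is a $(2,1)$-quasi-isometry $\varphi$ from a finite connected graph $G$ to a planar graph $H$ of treewidth at most three such that no $w\colon E(H)\to\mathbb{R}_{\geq 0}$ makes $\varphi$ a $(1,C)$-quasi-isometry from $G$ to $(H,w)$.
\end{restatable}

Thus Theorem~\ref{thm:nss} extends to treewidth at most $k$ if and only if $k\leq 2$. Apart from standard facts, the only external result we use is the theorem of~\cite{AJKW}, and it is needed only for Theorem~\ref{thm:fat}.

\section{Preliminaries}\label{sec:prelim}

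\paragraph{Paths and walks.}
Graphs are simple and may be infinite, while walks are finite. We use that a graph has treewidth at most two exactly when it has no $K_4$ minor. The subpath of a path $P$ between $x$ and $y$ is $xPy$, and $W\cdot W'$ is the concatenation of two walks. The following is the combinatorial core of the snapping argument of~\cite{HP}.

\begin{lemma}\label{lem:snap}
Let $P$ be a path and let $Z_1,\dots,Z_k$ be vertex sets with union $Z$. Then $P$ can be cut at vertices of $Z$ into at most $2k+1$ subpaths, each of which has both ends in the same set $Z_i$ or has no inner vertex in $Z$.
\end{lemma}
\begin{proof}
Cut $P$ at its first vertex in $Z$, say in $Z_i$, and at its last vertex $v$ in $Z_i$. Repeat with the first vertex of $Z$ after $v$. No set is used in two rounds.
\end{proof}

\paragraph{Quasi-isometries.}
A \emph{weighting} of $H$ is a map $w\colon E(H)\to\N=\{0,1,\dots\}$. We write $w(W)$ for the total weight of a walk and $\dist_{(H,w)}$ for the resulting distance. A map $\varphi\colon V(G)\to V(H)$ is an \emph{$(L,A)$-quasi-isometry}, where $L\geq 1$ and $A\geq 0$ are integers, if
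\[L^{-1}\dist_G(x,y)-A\leq \dist_H(\varphi(x),\varphi(y))\leq L\dist_G(x,y)+A\]
for all $x,y$, and every vertex of $H$ is within distance $A$ of the image of $\varphi$. The definition is the same for a weighted target.

\paragraph{Fat minors.}
A \emph{$K$-fat $K_4$ minor} in $G$ consists of four connected vertex sets and six paths, one joining each pair of sets. Any two of these ten objects must be at distance at least $K$, except for a path and a set that it joins.

\begin{theorem}[\cite{AJKW}]\label{thm:ajkw}
For every $K$ there are $L,A$ such that every graph with no $K$-fat $K_4$ minor is $(L,A)$-quasi-isometric to a graph with no $K_4$ minor.
\end{theorem}

\paragraph{Decompositions.}
We express quasi-isometries through graph-decompositions~\cite{DJKK}, as is also done in~\cite{AJKW}. Throughout, $\delta$ is a positive integer.

\begin{definition}
Let $G$ and $H$ be connected graphs. An \emph{$H$-decomposition of $G$ of diameter $\delta$} is a family $(N_v)_{v\in V(H)}$ of non-empty subsets of $V(G)$ such that
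\begin{itemize}
\item for each $x\in V(G)$, the \emph{trace} $\{v: x\in N_v\}$ is non-empty and connected in $H$;
\item each edge of $G$ has both ends in some $N_v$, and $N_u\cap N_v\neq\emptyset$ for all $uv\in E(H)$; and
\item any two vertices of the same set $N_v$ are at distance at most $\delta$ in $G$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:decomp}
If $\varphi$ is an $(L,A)$-quasi-isometry from a connected graph $G$ to $H$, then $G$ has an $H$-decomposition of diameter $L(2L+3A)$ with $x\in N_{\varphi(x)}$ for all $x$.
\end{lemma}
\begin{proof}
Let $N_v=\{x:\dist_H(\varphi(x),v)\leq L+A\}$. The traces are balls, and an edge $xy$ has both ends in $N_{\varphi(x)}$. For $uv\in E(H)$, any $x$ with $\dist_H(\varphi(x),u)\leq A$ lies in $N_u\cap N_v$. Finally, $x,y\in N_v$ implies $\dist_G(x,y)\leq L(2(L+A)+A)$.
\end{proof}

\paragraph{Quasi-lengths.}
The next notion lets us work entirely inside $H$.

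\begin{definition}
A \emph{quasi-length of defect $\delta$} on $H$ assigns a \emph{cost} $c(W)\in\N$ to every walk so that
\begin{itemize}
\item walks with at most one edge have cost $0$, and reversing a walk does not change its cost;
\item $c(W)+c(W')\leq c(W\cdot W')\leq c(W)+c(W')+\delta$; and
\item deleting a closed subwalk does not increase the cost.
\end{itemize}
\end{definition}

For a connected subgraph $X$, let $D_X(u,v)$ be the least cost of a $u$-$v$-walk in $X$, and put $D=D_H$. The minimum is attained by a path, which we call \emph{cheapest} in $X$. We constantly use the inequality $D_X(u,v)\leq D_X(u,z)+D_X(z,v)+\delta$. Also, if $P$ is cheapest in $X$, then
\begin{equation}\label{eq:sub}
c(xPy)\leq D_X(x,y)+2\delta\qquad\text{for all }x,y\in V(P),
\end{equation}
since otherwise replacing $xPy$ would give a cheaper walk. A weighting $w$ has \emph{error at most $\varepsilon$} if $|\dist_{(H,w)}(u,v)-D(u,v)|\leq\varepsilon$ for all $u,v$.

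\begin{lemma}\label{lem:cost}
Given an $H$-decomposition of $G$ of diameter $\delta$, there is a quasi-length of defect $\delta$ on $H$ such that $\dist_G(x,y)-2\delta\leq D(u,v)\leq \dist_G(x,y)$ whenever $x\in N_u$ and $y\in N_v$.
\end{lemma}
\begin{proof}
Let the cost of a walk $v_0,\dots,v_\ell$ be the minimum of $\sum_{i}\dist_G(x_{i-1},x_i)$ over all choices $x_i\in N_{v_i}$. An edge $uv$ has cost $0$ because $N_u\cap N_v\neq\emptyset$. A choice for $W\cdot W'$ restricts to choices for $W$ and $W'$. Conversely, two such choices combine at an extra cost of at most $\delta$. The third axiom follows from the triangle inequality, and so does the lower bound on $D(u,v)$.

For the upper bound, let $x=x_0,\dots,x_\ell=y$ be a shortest path in $G$. Consecutive traces intersect, so there is a $u$-$v$-walk $W_0\cdots W_\ell$ with $W_i$ inside the trace of $x_i$. Choosing $x_i$ for the vertices of $W_i$, and the earliest candidate at each junction, shows that its cost is at most $\ell$.
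\end{proof}

We write $s\lesssim t$ for $s\leq t+\Oh(\delta)$ and $s\approx t$ for $|s-t|=\Oh(\delta)$. The hidden constants are absolute, and these relations are only chained a bounded number of times.

\section{Ears and rails}\label{sec:rails}

In this section we fix a $2$-connected graph $H$ with no $K_4$ minor and a quasi-length $c$ of defect $\delta$ on it. We divide $H$ into phases and find a good weighting of each phase separately.

We start with a nested ear decomposition~\cite{Epp} made of cheapest paths. Every \emph{ear} $E$ is an oriented path that is cheapest in a subgraph $X(E)$, its \emph{piece}. The ends of $E$ are the \emph{terminals} of $E$ and of $X(E)$. The other vertices of $X(E)$ are \emph{inner}, and all their incident edges lie in $X(E)$. The \emph{root ear} is an arbitrary edge $rr'$, and its piece is $H$.

A \emph{bridge} of an ear $E$ is either an edge of $X(E)$ outside $E$ with both ends on $E$, or a component of $X(E)-V(E)$ together with the edges joining it to $E$. Its \emph{attachments} are its vertices on $E$. Every bridge has exactly two attachments, and no two bridges have four distinct attachments that alternate along $E$. Indeed, $2$-connectivity gives at least two attachments. The rest is trivial for the root ear. Any other ear forms a cycle with its base, defined next, so three attachments or two alternating bridges would give a $K_4$ minor.

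For each bridge $X'$ of $E$, with attachments $a',b'$ in this order along $E$, we choose a cheapest path $E'$ from $a'$ to $b'$ in $X'$. It is a \emph{child} of $E$, its piece is $X'$, and its \emph{base} is $a'Eb'$.

Every edge lies on exactly one ear, also when $H$ is infinite. For suppose that an edge $e$ lies in an infinite descending sequence of pieces. A cycle through $e$ and $rr'$ contains the terminals of all of them. But the inner vertices of a non-root piece induce a connected graph, so every bridge of its ear attaches to an inner vertex of that ear. Hence there are infinitely many terminals on the cycle, a contradiction. It follows that every vertex other than $r,r'$ is an inner vertex of exactly one ear.

A \emph{chain} is a sequence of ears $E_0,\dots,E_t$, each a child of the previous one. We then write $X_i$ for the piece, $a_i,b_i$ for the start and end, and $M_i$ for the base of $E_i$. Let $A_i=a_iE_ia_{i+1}$ and $B_i=b_iE_ib_{i+1}$. The disjoint paths $A_0\cdots A_{t-1}$ and $B_0\cdots B_{t-1}$ are the \emph{rails} of the chain. Thus $E_0\cup\dots\cup E_{t-1}$ is a ladder, formed by the two rails and the rungs $M_1,\dots,M_t$.

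\begin{lemma}\label{lem:cross}
Let $E_0,\dots,E_t$ be a chain, and let $P,Q$ be disjoint paths in $X_0$ that start at $a_0,b_0$, respectively, and end in $\{a_t,b_t\}$. Then for every $i$, the path $P$ contains $a_i$, the path $Q$ contains $b_i$, and from these vertices on both paths stay in $X_i$.
\end{lemma}
\begin{proof}
Both paths meet $\{a_i,b_i\}$, so each contains exactly one of these vertices and then stays in $X_i$. By induction on $i$, it remains to exclude that $X_i$ contains an $a_i$-$b_{i+1}$-path and a $b_i$-$a_{i+1}$-path that are disjoint. Replace each bridge of $E_i$ by a chord. The chords do not cross, so we get an outerplanar graph with $a_i,a_{i+1},b_{i+1},b_i$ in this order on the outer face. Two such paths must meet there, and hence also in $X_i$.
\end{proof}

We now group the ears into \emph{phases}. The root ear starts a phase. Suppose that an ear with piece $X$ and terminals $a,b$ starts a phase. A child of an ear of this phase, with start $a'$ and end $b'$, joins the phase if
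\begin{equation}\label{eq:gap}
D_X(a,b')+D_X(b,a')>D_X(a,a')+D_X(b,b')+50\delta.
\end{equation}
Otherwise it starts a new phase, a \emph{child} of the former. We identify a phase with the union $Y$ of its ears. The piece, terminals, and base of $Y$ are those of its first ear. The rails of $Y$ are the rails of the chains that begin with this ear and stay in $Y$.

At the end of a phase, the two terminals can no longer be told apart, in the following sense.

\begin{lemma}\label{lem:collapse}
If a phase has piece $X$ and terminals $a,b$, and one of its children has terminals $a',b'$, then
\[D_X(a,a')+D_X(b,b')\approx D_X(a,b')+D_X(b,a')\gtrsim D_X(a',b').\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cross}, a cheapest $a$-$b'$-path and a cheapest $b$-$a'$-path in $X$ meet. Recombining their parts at a common vertex shows that both outer expressions exceed the middle one by at most $2\delta$. The remaining inequality holds because~\eqref{eq:gap} fails.
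\end{proof}

Next we weight a phase so that its ears and rails have the right lengths. Errors do not add up along a rail, because each ear makes up for the error of its ancestors.

\begin{lemma}\label{lem:calibrate}
Every phase $Y$, with piece $X$, has a weighting $w_Y$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every ear $E$ of $Y$ and all $x,y\in V(E)$, the path $xEy$ is $w_Y$-shortest in $Y\cap X(E)$, and $|w_Y(xEy)-c(xEy)|\leq 13\delta$.
\item Every rail of $Y$ is $w_Y$-shortest in $Y$. Its subpath between two terminals $x,y$ of ears of its chain has weight within $9\delta$ of $D_X(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a chain $E_0,\dots,E_t$ in $Y$ that begins with the first ear, and write
\[f_i=D_X(a_0,a_i),\qquad g_i=D_X(b_0,b_i),\qquad \sigma_i=f_i+c(E_i)+g_i,\qquad s_t=\max_{i\leq t}\sigma_i.\]
A cheapest $a_0$-$a_t$-path and a cheapest $b_0$-$b_t$-path in $X$ are disjoint, for otherwise exchanging their suffixes would contradict~\eqref{eq:gap}. So Lemma~\ref{lem:cross} gives, for $i\leq t$,
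\begin{equation}\label{eq:rail}
f_t-f_i-\delta\leq D_X(a_i,a_t)\leq D_{X_i}(a_i,a_t)\leq f_t-f_i,
\end{equation}
and the same for $g$ and $b$. In particular, $f_i$ and $g_i$ are non-decreasing. Together with~\eqref{eq:sub}, this yields
\begin{equation}\label{eq:step}
f_{i+1}-\delta\leq f_i+c(A_i)\leq f_{i+1}+2\delta,\qquad g_{i+1}-\delta\leq g_i+c(B_i)\leq g_{i+1}+2\delta.
\end{equation}
As $E_i$ is cheapest in $X_i$, we also have $c(E_i)\leq (f_t-f_i)+c(E_t)+(g_t-g_i)+2\delta$. Hence $\sigma_t\leq s_t\leq\sigma_t+2\delta$.

We define the weights from the top down. Let $p_t$ and $q_t$ be the weights of the rails ending at $a_t$ and $b_t$, so $p_0=q_0=0$. For $v\in V(E_t)$ put $T(v)=f_t+c(a_tE_tv)$. Let $\lambda(a_t)=p_t$ and $\lambda(b_t)=s_t-q_t$. For an inner vertex $v$ of $E_t$, let $\lambda(v)$ be the point of the interval $[p_t,s_t-q_t]$ nearest to $T(v)$. Each edge of $E_t$ receives the increase of $\lambda$ along it as its weight. Thus $p_t+w_Y(E_t)+q_t=s_t$, and for a child $E_{t+1}$ in $Y$,
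\[s_{t+1}-q_{t+1}-p_{t+1}\geq s_t-q_{t+1}-p_{t+1}=w_Y(M_{t+1})\geq 0.\]
So the interval is never empty, and every ear after the first weighs at least as much as its base.

We show by induction that
\begin{equation}\label{eq:pq}
f_t-6\delta\leq p_t\leq f_t+2\delta\qquad\text{and}\qquad g_t-3\delta\leq q_t\leq g_t+5\delta.
\end{equation}
This is clear for $t=0$. Assume it for $t$. Since $f_t\leq T(v)\leq s_t-g_t$, every inner vertex $v$ of $E_t$ satisfies $T(v)-5\delta\leq\lambda(v)\leq T(v)+2\delta$. If $a_{t+1}=a_t$, then neither $p$ nor $f$ changes. Otherwise $a_{t+1}$ is inner, and
\[T(a_{t+1})-5\delta\leq p_{t+1}=\lambda(a_{t+1})\leq\max\{p_t,T(a_{t+1})\}.\]
The bounds on $p_{t+1}$ now follow from~\eqref{eq:step} and $f_t\leq f_{t+1}$. Similarly, we may assume that $b_{t+1}$ is inner. The number $z=s_t-T(b_{t+1})$ lies between $g_t+c(B_t)$ and $g_t+c(B_t)+3\delta$, hence between $g_{t+1}-\delta$ and $g_{t+1}+5\delta$. Since $z-2\delta\leq q_{t+1}\leq\max\{q_t,z\}$, this proves~\eqref{eq:pq}.

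Consequently $|\lambda-T|\leq 6\delta$ on all of $E_t$, which gives the estimate in~(i). The estimate in~(ii) follows from~\eqref{eq:rail} and~\eqref{eq:pq}.

It remains to prove that ears and rails are shortest. Let $\mathcal E$ be a finite subtree of ears of $Y$, with topmost ear $E$. Any path in $Y\cap X(E)$ with ends in $\bigcup\mathcal E$ can be \emph{pushed} into $\bigcup\mathcal E$ without increasing its weight. To do so, extend $\mathcal E$ to a finite subtree covering the path. An added leaf ear that contains an edge of the path is traversed from end to end, so we can replace it by its base, delete closed subwalks, and repeat. Taking $\mathcal E=\{E\}$ completes~(i).

For~(ii), push a shortest $a_0$-$a_t$-path into the ladder $E_0\cup\dots\cup E_{t-1}$. If it is lighter than the rail, then one of its detours is too. That is, for some $1\leq i<j\leq t$,
\[w_Y(M_i)+(q_j-q_i)+w_Y(M_j)<p_j-p_i.\]
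Using~(i), \eqref{eq:rail} and~\eqref{eq:pq}, we obtain
\begin{align*}
D_X(a_0,b_j)+D_X(b_0,a_j)&\leq \bigl(f_i+c(M_i)+(g_j-g_i)+2\delta\bigr)+\bigl(g_j+c(M_j)+\delta\bigr)\\
&\leq f_i+g_j+(p_j-p_i)+37\delta\leq f_j+g_j+45\delta.
\end{align*}
This contradicts~\eqref{eq:gap} for $E_j$. The other rail is symmetric.
\end{proof}

Snapping now extends these estimates to all pairs of vertices of the phase.

\begin{lemma}\label{lem:phase}
Let $Y$ be a phase with piece $X$, and let $x,y\in V(Y)$. Then $\dist_{(Y,w_Y)}(x,y)\approx D_X(x,y)$. Moreover, there is an $x$-$y$-walk $W$ with $w_Y(W)\lesssim D_X(x,y)$ that consists of at most nine subpaths of ears and rails of $Y$.
\end{lemma}
\begin{proof}
Take chains from the first ear of $Y$ to ears of $Y$ containing $x$ and $y$, and let $\mathcal E$ be the set of their ears. The terminals of these ears form four sets $Z_1,\dots,Z_4$, one on each rail. Let $P$ be an $x$-$y$-path in $X$, and cut it into at most nine subpaths by Lemma~\ref{lem:snap}. We give each subpath $S$ a substitute $S'$ with the same ends. If both ends lie in the same $Z_i$, then $S'$ runs along the corresponding rail.

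Otherwise no inner vertex of $S$ is a terminal of an ear of $\mathcal E$. Assign each edge of $X$ to the lowest ear of $\mathcal E$ whose piece contains it. Edges assigned to different ears can meet only at terminals, so all edges of $S$ are assigned to one ear $E$. The ends of $S$ lie on ears of $\mathcal E$, and they are not inner vertices of the piece of a child of $E$ in $\mathcal E$. Hence they lie on $E$, and we let $S'$ run along $E$.

If $P$ is cheapest in $X$, then $w_Y(S')\lesssim c(S)$ in both cases, by Lemma~\ref{lem:calibrate} and~\eqref{eq:sub}. So the substitutes form the required walk $W$. If $P$ is $w_Y$-shortest in $Y$, then Lemma~\ref{lem:calibrate} gives $w_Y(S)\geq w_Y(S')\gtrsim D_X(u,v)$, where $u,v$ are the ends of $S$. Summing, we get $w_Y(P)\gtrsim D_X(x,y)$.
\end{proof}

\section{Treewidth two and additive error}\label{sec:main}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:fat}. The main step is to combine the weightings of the phases. We adjust each of them near its terminals, to keep the distances from $r$ right, and along one cut, to prevent shortcuts.

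\begin{lemma}\label{lem:glue}
For every quasi-length of defect $\delta$ on a $2$-connected graph $H$ with no $K_4$ minor, there is a weighting of $H$ with error $\Oh(\delta)$.
\end{lemma}
\begin{proof}
We use the notation of Section~\ref{sec:rails} and put $\rho(v)=D(r,v)$. The values of $\rho$ at adjacent vertices differ by at most $\delta$. Let $Y$ be a phase with piece $X$ and terminals $a,b$. Cutting a cheapest $r$-$v$-path at its last vertex in $\{a,b\}$ shows that for all $v\in V(X)$,
\begin{equation}\label{eq:rho}
\rho(v)-\delta\leq \min_{x\in\{a,b\}}\bigl(\rho(x)+D_X(x,v)\bigr)\leq\rho(v).
\end{equation}
For $v\in V(Y)$ define
\[R_Y(v)=\min_{x\in\{a,b\}}\bigl(\rho(x)+\dist_{(Y,w_Y)}(x,v)\bigr).\]
Then $R_Y(v)\approx\rho(v)$ by Lemma~\ref{lem:phase}. By Lemma~\ref{lem:calibrate}(i), on an ear $E$ of $Y$ with terminals $a',b'$ we have
\[R_Y(v)=\min\{R_Y(a')+w_Y(a'Ev),\ R_Y(b')+w_Y(vEb')\}.\]
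So we can choose an edge of $E$, its \emph{peak}, such that on the way from either terminal to the peak, $R_Y$ increases along every edge by exactly the weight of that edge.

The \emph{descent} of $v\in V(Y)$ is the following path. As long as the current vertex is not $a$ or $b$, it is an inner vertex of a unique ear of $Y$, and we take one step along that ear away from its peak. The terminal where the descent ends is $\side_Y(v)$. Since $R_Y$ drops by the weight of the descent, Lemma~\ref{lem:phase} gives
\begin{equation}\label{eq:side}
\rho(v)\gtrsim\rho(x)+D_X(x,v)\qquad\text{for }x=\side_Y(v).
\end{equation}

A \emph{ridge edge} is an edge of $Y$ whose ends have different sides. Every ridge edge is a peak, so an ear contains at most one. A rail of $Y$ also contains at most one. Indeed, if the rail contains the peak of $E_i$, then both terminals of $E_{i+1}$ have the same side, and so do all vertices on later ears of the chain.

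We now define the intended distances from $r$. Let $F(r)=F(r')=0$. Every other vertex $v$ is a non-terminal vertex of a unique phase $Y$, and we put
\[F(v)=\max\{F(\side_Y(v)),\ R_Y(v)\}.\]
Note that $F$ does not increase along descents.

\begin{claim}\label{cl:F}
For every vertex $v$ we have $F(v)\approx\rho(v)$.
\end{claim}
\begin{proof}
The lower bound is immediate. Let $Y_0,\dots,Y_j$ be the phases from the root phase down to the one in which $v$ is a non-terminal vertex. Put $x_{j+1}=v$ and $x_i=\side_{Y_i}(x_{i+1})$. Unwinding the definition gives $F(v)\lesssim\max_i\rho(x_i)$, so it suffices to show that $\rho(x_i)\lesssim\rho(v)$ for each $i\leq j$. For $i=j$ this is~\eqref{eq:side}.

Let $i<j$, and let $X$ be the piece of $Y_i$. By~\eqref{eq:rho}, there are terminals $x$ of $Y_i$ and $y$ of $Y_{i+1}$ with $\rho(v)\geq\rho(y)\geq\rho(x)+D_X(x,y)$. We have
\[D_X(x,y)+D_X(x_i,x_{i+1})\approx D_X(x,x_{i+1})+D_X(x_i,y),\]
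trivially if $x=x_i$ or $y=x_{i+1}$, and by Lemma~\ref{lem:collapse} otherwise. Therefore
\[\rho(v)\gtrsim\rho(x)+D_X(x,x_{i+1})-D_X(x_i,x_{i+1})\gtrsim\rho(x_{i+1})-D_X(x_i,x_{i+1})\gtrsim\rho(x_i),\]
where the last step is~\eqref{eq:side}.
\end{proof}

We define the final weighting $w$ phase by phase, from the top down. For the root phase let $h(Y)=0$. For any other phase $Y$, with terminals $a,b$ and base $M$, let $h(Y)=F(a)+F(b)+w(M)$. For an edge $uv$ of $Y$, let
\[w(uv)=\begin{cases}
|F(u)-F(v)| & \text{if $uv$ is not a peak,}\\
\max\{|F(u)-F(v)|,\ w_Y(uv),\ h(Y)-F(u)-F(v)\} & \text{if $uv$ is a ridge edge,}\\
\max\{|F(u)-F(v)|,\ w_Y(uv)\} & \text{otherwise.}
\end{cases}\]
Write $d_X=\dist_{(X,w)}$ and $d=d_H$. Every edge weighs at least the change of $F$ along it, with equality on descents, and $w(rr')=0$. Hence
\begin{equation}\label{eq:root}
d(r,v)=F(v)\approx D(r,v)\qquad\text{for all }v.
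\end{equation}

\begin{claim}\label{cl:light}
Every edge has weight $\Oh(\delta)$.
\end{claim}
\begin{proof}
The terms $|F(u)-F(v)|$ and $w_Y(uv)$ are $\Oh(\delta)$ by Claim~\ref{cl:F} and Lemma~\ref{lem:calibrate}(i). So we must show that $h(Y)\lesssim F(u)+F(v)$ for every ridge edge $uv$ of a phase $Y$.

Say that a child $Y'$ of a phase $Y$ \emph{inherits} if its base $M$ contains a ridge edge $uv$ with $w(uv)=h(Y)-F(u)-F(v)$. In that case the rest of $M$ consists of initial parts of the descents of $u$ and $v$. So $h(Y')=h(Y)$, and the terminals of $Y'$ have different sides in $Y$.

If $Y'$ does not inherit, then $M$ consists of at most two subpaths of descents and at most one further edge, of weight $\Oh(\delta)$. Since $F\approx R_Y$ on $Y$, we get $w(M)\lesssim w_Y(M)\lesssim c(M)$. Applying~\eqref{eq:sub} to the ear containing $M$, we see that the piece $X'$ and terminals $a',b'$ of $Y'$ satisfy
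\begin{equation}\label{eq:h}
h(Y')\lesssim\rho(a')+\rho(b')+D_{X'}(a',b').
\end{equation}
This also holds for the root phase, which we regard as not inheriting.

Now let $uv$ be a ridge edge of $Y$, and let $Y'$ be the nearest ancestor of $Y$ that does not inherit, possibly $Y$ itself. Then $h(Y)=h(Y')$. Following descents from $u$ and from $v$ through successive phases, we reach different terminals of $Y'$. This gives an $a'$-$b'$-walk in $X'$ on which $F$ never exceeds $\max\{F(u),F(v)\}$. By~\eqref{eq:rho}, each vertex $z$ of this walk satisfies
\[\rho(z)\geq\rho(a')+D_{X'}(a',z)\qquad\text{or}\qquad\rho(z)\geq\rho(b')+D_{X'}(b',z).\]
The first holds for $a'$ and the second for $b'$. So some vertex $z$ satisfies the first while its successor $z'$ satisfies the second. By Claim~\ref{cl:F} and~\eqref{eq:h},
\[F(u)+F(v)\gtrsim\rho(z)+\rho(z')\gtrsim\rho(a')+\rho(b')+D_{X'}(a',b')\gtrsim h(Y).\qedhere\]
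\end{proof}

\begin{claim}\label{cl:local}
If $Y$ is a phase with piece $X$, then $d_X(x,y)\approx D_X(x,y)$ for all $x,y\in V(Y)$.
\end{claim}
\begin{proof}
Let $Y'$ be any non-root phase, with terminals $a',b'$ and base $M$. Every $a'$-$b'$-path in $Y'$ contains a ridge edge $uv$, so its weight is at least
\[(F(u)-F(a'))+w(uv)+(F(v)-F(b'))\geq h(Y')-F(a')-F(b')=w(M).\]
Hence an $x$-$y$-path in $X$ can be pushed into $Y$, treating the lowest phases first. Thus $d_X(x,y)=d_Y(x,y)$.

Let $a,b$ be the terminals of $Y$. If an edge $uv$ of $Y$ avoids $a,b$ and is not a ridge edge, then $|F(u)-F(v)|\leq|R_Y(u)-R_Y(v)|\leq w_Y(uv)$, and so $w(uv)\leq w_Y(uv)$. A subpath of an ear or rail has at most five other edges. By Claim~\ref{cl:light}, the walk $W$ of Lemma~\ref{lem:phase} satisfies $w(W)\lesssim w_Y(W)\lesssim D_X(x,y)$.

For the converse, let $Z_a$ consist of $a$ and all $v\in V(Y)$ with $\side_Y(v)=a$ and $R_Y(v)<F(a)$, and define $Z_b$ likewise. The descent of such a vertex $v$ has $w_Y$-weight less than $F(a)-R_Y(a)$. So both sets have diameter $\Oh(\delta)$ in $(Y,w_Y)$. Outside them $F=R_Y$, so $w\geq w_Y$ on the edges that avoid them. Apply Lemma~\ref{lem:snap} to $Z_a,Z_b$ and a $w$-shortest $x$-$y$-path in $Y$. Each of the at most five resulting subpaths has $w$-weight at least the $w_Y$-distance between its ends, up to $\Oh(\delta)$. Hence $d_Y(x,y)\gtrsim\dist_{(Y,w_Y)}(x,y)\approx D_X(x,y)$.
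\end{proof}

It remains to express every distance through boundedly many distances that we already control. Let $\Delta$ stand for either $d$ or $D$, and call an expression in $\Delta$ \emph{accurate} if its two values differ by $\Oh(\delta)$. Minima of accurate expressions are accurate, and so are sums and differences of boundedly many. Each formula with a minimum below is obtained by cutting an optimal path at terminals, and holds for both choices of $\Delta$. By Claim~\ref{cl:local}, Lemma~\ref{lem:collapse} also holds for both. Let $Y$ be a phase with piece $X$ and terminals $a,b$.

First, $\Delta_X(x,y)$ is accurate for $x\in\{a,b\}$ and all $y\in V(X)$. By Claim~\ref{cl:local}, we may assume that $y$ lies in the piece $X'$ of a child of $Y$, with terminals $a',b'$. Then
\[\Delta_X(x,y)\approx\min_{z\in\{a',b'\}}\bigl(\Delta_X(x,z)+\Delta_{X'}(z,y)\bigr),\]
so Lemma~\ref{lem:collapse} gives $\Delta_X(a,y)-\Delta_X(a,a')\approx\Delta_X(b,y)-\Delta_X(b,a')$. We also have $\Delta(r,v)\approx\min_{z\in\{a,b\}}(\Delta(r,z)+\Delta_X(z,v))$ for $v=y$ and for $v=a'$. Therefore
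\[\Delta_X(x,y)\approx\Delta_X(x,a')+\Delta(r,y)-\Delta(r,a'),\]
which is accurate by Claim~\ref{cl:local} and~\eqref{eq:root}.

Second, the distance in $H$ between the terminals of any phase is accurate. For the root phase both values are $0$. For all $x,y\in V(X)$ we have
\begin{equation}\label{eq:out}
\Delta(x,y)\approx\min\left\{\begin{array}{l}\Delta_X(x,y),\\ \Delta_X(x,a)+\Delta(a,b)+\Delta_X(b,y),\\ \Delta_X(x,b)+\Delta(a,b)+\Delta_X(a,y)\end{array}\right\}.
\end{equation}
For the terminals $a',b'$ of a child of $Y$, Lemma~\ref{lem:collapse} turns this into $\Delta(a',b')\approx\Delta_X(a',b')$, which is accurate by Claim~\ref{cl:local}.

Finally, let $x,y\in V(H)$. Choose phases containing them, and let $Y$ be their lowest common ancestor, with piece $X$. Each of $x,y$ lies in $Y$ or in the piece of a child of $Y$. If both lie outside $Y$, then they lie in different such pieces $X',X''$, and
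\[\Delta_X(x,y)\approx\min_{x',y'}\bigl(\Delta_{X'}(x,x')+\Delta_X(x',y')+\Delta_{X''}(y',y)\bigr),\]
where $x'$ and $y'$ range over the terminals of $X'$ and $X''$. If $x$ or $y$ lies in $Y$, we take $x'=x$ or $y'=y$ and omit the corresponding term. By the first step and Claim~\ref{cl:local}, $\Delta_X(x,y)$ is accurate. Now every term on the right of~\eqref{eq:out} is accurate, so $d(x,y)\approx D(x,y)$.
\end{proof}

A simpler version of the same correction deals with cutvertices.

\begin{lemma}\label{lem:blocks}
For every quasi-length of defect $\delta$ on a connected graph $H$ with no $K_4$ minor, there is a weighting of $H$ with error $\Oh(\delta)$.
\end{lemma}
\begin{proof}
Within a block $B$ we have $D=D_B$. So $B$ has a weighting $w_B$ with error $\Oh(\delta)$, by Lemma~\ref{lem:glue} or, if $B$ is a single edge, by giving it weight $0$. Fix $r\in V(H)$, put $\rho(v)=D(r,v)$, and let $t_B$ be the vertex of $B$ closest to $r$. Let $F(r)=0$, and for $v\in V(B)\setminus\{t_B\}$ let
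\[R(v)=\rho(t_B)+\dist_{(B,w_B)}(t_B,v),\qquad F(v)=\max\{F(t_B),R(v)\}.\]
We have $R(v)\approx\rho(v)$. Moreover, $F(v)$ is $0$ or equals $R(u)$ for a vertex $u$ on every $r$-$v$-path, and then $\rho(u)\leq\rho(v)$. Hence $F(v)\approx\rho(v)$.

Let $Z_B=\{v\in V(B):F(v)=F(t_B)\}$. Give an edge $uv$ of $B$ the weight $w(uv)=|F(u)-F(v)|$ if it has an end in $Z_B$, and $w(uv)=w_B(uv)$ otherwise. Write $d=\dist_{(H,w)}$. Every edge weighs at least the change of $F$ along it. Along a $w_B$-shortest path from $t_B$, the function $F$ is non-decreasing and equality holds. So $d(r,v)=F(v)$ for all $v$.

Let $x,y\in V(B)$. We have $w\leq w_B$ on the edges avoiding $t_B$, and $w\lesssim w_B$ on the others. Hence $d(x,y)\lesssim D(x,y)$. An $x$-$y$-path that avoids $Z_B$ keeps its weight. One that meets $Z_B$ has weight at least $F(x)+F(y)-2F(t_B)\gtrsim D(x,y)$. Thus $d(x,y)\approx D(x,y)$.

For arbitrary $x,y$, there are vertices $x',y'$, equal or in a common block, such that $x'$ is on every $r$-$x$-path, $y'$ is on every $r$-$y$-path, and every $x$-$y$-path visits $x'$ and then $y'$. Both for $\Delta=d$ and for $\Delta=D$,
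\[\Delta(x,y)\approx\Delta(r,x)-\Delta(r,x')+\Delta(x',y')+\Delta(r,y)-\Delta(r,y'),\]
and the lemma follows.
\end{proof}

We are ready to derive the first two theorems from the introduction.

\thmMain*
\begin{proof}
By Lemma~\ref{lem:decomp}, $G$ has an $H$-decomposition of diameter $\delta=L(2L+3A)$ with $x\in N_{\varphi(x)}$ for all $x$. We use nothing else about $\varphi$. Lemmas~\ref{lem:cost} and~\ref{lem:blocks} give a weighting $w$ such that
\[\dist_{(H,w)}(u,v)\approx\dist_G(x,y)\qquad\text{whenever }x\in N_u\text{ and }y\in N_v.\]
Taking $u=\varphi(x)$ and $v=\varphi(y)$ bounds the additive error. Taking $x=y\in N_v$ shows that every vertex $v$ is within distance $\Oh(\delta)$ of the image of $\varphi$. This proves the first assertion.

Since $N_u\cap N_v\neq\emptyset$ for $uv\in E(H)$, the ends of every edge are at distance at most some integer $m=\Oh(\delta)$ in $(H,w)$. So lowering all larger weights to $m$ changes no distance. Now replace each edge $e$ of positive weight by a path of length $w(e)$, and contract the edges of weight $0$. This preserves distances and creates no $K_4$ minor, and every new vertex is within distance $m$ of an old one.
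\end{proof}

\thmFat*
\begin{proof}
We rescale as in~\cite{DHIM}. Let $G$ be the given graph, and let $G^K$ be obtained by joining all pairs of vertices at distance at most $K$. Then $G^K$ has no $3$-fat $K_4$ minor. Indeed, sets at distance at least $3$ in $G^K$ are at distance more than $2K$ in $G$. Replacing the edges of $G^K$ by shortest paths of $G$ only adds vertices within distance $K/2$ of these sets, so it would produce a $K$-fat $K_4$ minor in $G$.

By Theorem~\ref{thm:ajkw} and Lemma~\ref{lem:decomp}, $G^K$ has an $H$-decomposition of diameter $\Oh(1)$ for some $H$ with no $K_4$ minor. The same sets form an $H$-decomposition of $G$ of diameter $\Oh(K)$. Choose $\varphi(x)$ in the trace of $x$ and proceed as in the previous proof.
\end{proof}

\section{Treewidth three}\label{sec:three}

In Section~\ref{sec:main}, the weight added to prevent shortcuts stayed bounded. We now give a graph of treewidth three in which such a surplus is forced to grow from one level to the next.

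\thmThree*
\begin{proof}
Let $n=12C+2$ and $m=12C+1$. Put $\ell_j=(10n)^j\ell_0$, where $\ell_0$ is chosen below. A \emph{gadget of level $0$} is a path of length $\ell_0$ between two terminals $a,b$. A gadget of level $j\geq 1$ consists of
\begin{itemize}
\item terminals $a,b$ and \emph{joints} $v_0,\dots,v_n$;
\item for $0\leq i\leq n$, two paths called \emph{spokes}, one of length $(\ell_j+i\ell_{j-1})/2$ from $a$ to $v_i$ and one of length $(\ell_j-i\ell_{j-1})/2$ from $v_i$ to $b$; and
\item for $1\leq i\leq n$, a gadget $X_i$ of level $j-1$ with first terminal $v_{i-1}$ and second terminal $v_i$.
\end{itemize}
Let $H$ be a gadget of level $m$, with terminals $s,t$. The join of an edge and a path is planar and has treewidth at most three. Both properties are preserved by $2$-sums, subdivisions, and edge deletions, so $H$ has them. The total number $N$ of joints depends only on $C$, and we set $\ell_0=10(C+N)$.

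To obtain $G$, split every joint $v_i$ into adjacent vertices $v_i^+$ and $v_i^-$. The vertex $v_i^+$ keeps the spoke from $a$ and is the first terminal of $X_{i+1}$. The vertex $v_i^-$ keeps the spoke to $b$ and is the second terminal of $X_i$. The map $\varphi$ contracts the new edges. They form a matching, so $\varphi$ is a $(2,1)$-quasi-isometry, and it changes each distance by at most $N$.

We first describe some distances in $H$. Spokes of level $j$ have length between $0.45\ell_j$ and $0.55\ell_j$. By induction on $j$, the terminals of a gadget of level $j$ are at distance $\ell_j$ inside it. A path between them outside it uses two longer spokes, so $\dist_H(a,b)=\ell_j$. Next, every gadget of level $j$ satisfies
\[\dist_H(s,b)\geq\dist_H(s,a)+\ell_j/2\qquad\text{and}\qquad\dist_H(t,a)\geq\dist_H(t,b)+\ell_j/2.\]
This is clear for $j=m$. If it holds for a gadget of level $j\geq 1$, then
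\begin{equation}\label{eq:margin}
\dist_H(s,b)+\dist_H(b,v_i)\geq\dist_H(s,a)+0.95\ell_j\geq\dist_H(s,v_i)+0.4\ell_j.
\end{equation}
So a shortest $s$-$v_i$-path enters the gadget at $a$. It then takes the direct spoke, because crossing a smaller gadget costs $\ell_{j-1}$ and saves at most $\ell_{j-1}/2$. Hence $\dist_H(s,v_i)-\dist_H(s,v_{i-1})=\ell_{j-1}/2$. The same reasoning applies to $t$ with $a$ and $b$ exchanged, which gives the inequalities for level $j-1$.

Suppose that $w$ makes $\varphi$ a $(1,C)$-quasi-isometry, and let $d=\dist_{(H,w)}$. Then $d$ and $\dist_H$ differ by at most $C+N$. For a gadget $X$ with terminals $a,b$, put
\[S(X)=d(s,a)+d(a,b)+d(b,t).\]
If its level $j$ is positive, also put $U(X)=d(s,v_0)+d(v_0,v_n)+d(v_n,t)$. Since $0.4\ell_j>3(C+N)$, inequality~\eqref{eq:margin} shows that a $w$-shortest $s$-$v_i$-path avoids $b$, and so contains $a$. Likewise, a $w$-shortest $v_i$-$t$-path contains $b$. Thus $d(s,v_i)+d(v_i,t)\geq S(X)$. By the triangle inequality,
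\begin{equation}\label{eq:w}
\sum_{i=1}^nS(X_i)\geq U(X)+\sum_{i=1}^{n-1}\bigl(d(s,v_i)+d(v_i,t)\bigr)\geq U(X)+(n-1)S(X).
\end{equation}

Define $S_G$ and $U_G$ in the same way from $\dist_G$, using the terminals in $G$ and the vertices $v_0^+,v_n^-$. Following the spokes gives
\[\dist_G(s,v_i^+)+\dist_G(v_i^-,t)\leq\dist_G(s,a)+\ell_j+\dist_G(b,t)\leq S_G(X).\]
A shortest $v_0^+$-$v_n^-$-path has length at most $0.1\ell_j+N$, so it uses no spoke of level $j$. It therefore crosses each of $X_1,\dots,X_n$ and the $n-1$ new edges between them. Hence
\begin{equation}\label{eq:G}
\sum_{i=1}^nS_G(X_i)\leq U_G(X)+(n-1)\bigl(S_G(X)-1\bigr).
\end{equation}

Let $e(X)=S(X)-S_G(X)$. Both $|e(X)|$ and $|U(X)-U_G(X)|$ are at most $3C$. Subtracting~\eqref{eq:G} from~\eqref{eq:w}, we find an index $i$ with
\[e(X_i)\geq\frac{(n-1)(e(X)+1)-3C}{n}\geq e(X)+1-\frac{6C+1}{n}=e(X)+\frac12.\]
Starting from $H$ and descending $m$ times, we increase $e$ by more than $6C$. This contradicts $|e|\leq 3C$.
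\end{proof}

\begin{thebibliography}{CDN$^+$12}

\bibitem[ABBD26]{ABBD} S.~Albrechtsen, M.~Bonamy, R.~Bourneuf, and J.~Davies. The coarse Erd\H{o}s--P\'osa theorem. arXiv:2609.29414, 2026.

\bibitem[AJKW24]{AJKW} S.~Albrechtsen, R.~W.~Jacobs, P.~Knappe, and P.~Wollan. A characterisation of graphs quasi-isometric to $K_4$-minor-free graphs. arXiv:2408.15335, 2024.

\bibitem[Cha25]{Cha} D.~Chakraborty. $K_{2,3}$-induced minor-free graphs admit quasi-isometry with additive distortion to graphs of tree-width at most two. arXiv:2503.00798, 2025.

\bibitem[CV26]{CV} D.~Chakraborty and Y.~Vax\`es. Additive quasi-isometry via rooted graph partitions and layering partition. arXiv:2609.36186, 2026.

\bibitem[CDN$^+$12]{CDNRV} V.~Chepoi, F.~F.~Dragan, I.~Newman, Y.~Rabinovich, and Y.~Vax\`es. Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs. \emph{Discrete Comput.\ Geom.}, 47:187--214, 2012.

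\bibitem[DHH25]{DHH} J.~Davies, M.~Hatzel, and R.~Hickingbotham. Quasi-isometries between graphs with variable edge lengths. arXiv:2503.07448, 2025.

\bibitem[DHIM26]{DHIM} J.~Davies, R.~Hickingbotham, F.~Illingworth, and R.~McCarty. Fat minors cannot be thinned (by quasi-isometries). \emph{Anal.\ Geom.\ Metr.\ Spaces}, 14:20250036, 2026.

\bibitem[DJKK22]{DJKK} R.~Diestel, R.~W.~Jacobs, P.~Knappe, and J.~Kurkofka. Canonical graph decompositions via coverings. arXiv:2207.04855, 2022.

\bibitem[DFPT24]{DFPT} M.~Dumas, F.~Foucaud, A.~Perez, and I.~Todinca. On graphs coverable by $k$ shortest paths. \emph{SIAM J.\ Discrete Math.}, 38, 2024.

\bibitem[Epp92]{Epp} D.~Eppstein. Parallel recognition of series-parallel graphs. \emph{Inform.\ and Comput.}, 98:41--55, 1992.

\bibitem[GP25]{GP} A.~Georgakopoulos and P.~Papasoglu. Graph minors and metric spaces. \emph{Combinatorica}, 45:33, 2025.

\bibitem[HP25]{HP} M.~Hatzel and Mi.~Pilipczuk. On graphs coverable by chubby shortest paths. arXiv:2503.02160, 2025.

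\bibitem[Ker23]{Kerr} A.~Kerr. Tree approximation in quasi-trees. \emph{Groups Geom.\ Dyn.}, 17:1193--1233, 2023.

\bibitem[NSS25]{NSS} T.~Nguyen, A.~Scott, and P.~Seymour. Asymptotic structure.\ II.\ Path-width and additive quasi-isometry. arXiv:2509.09031, 2025.

\bibitem[PS26]{PS} P.~Papasoglu and E.~Swenson. Additive quasi-isometries and cacti. arXiv:2609.15917, 2026.

\bibitem[Sim94]{Simon} I.~Simon. On semigroups of matrices over the tropical semiring. \emph{RAIRO Inform.\ Th\'eor.\ Appl.}, 28:277--294, 1994.

\end{thebibliography}

\end{document}
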